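\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,fullpage}
\numberwithin{equation}{section}
\newcommand{\bbC}{\mathbb{C}}\newcommand{\bbR}{\mathbb{R}}\newcommand{\bbN}{\mathbb{N}}
\newcommand{\bbZ}{\mathbb{Z}}\newcommand{\bbH}{\mathbb{H}}\newcommand{\calR}{\mathcal{R}}
\newcommand{\laa}{\mathfrak{a}}\newcommand{\lag}{\mathfrak{g}}\newcommand{\lak}{\mathfrak{k}}
\newcommand{\lam}{\mathfrak{m}}\newcommand{\lap}{\mathfrak{p}}\newcommand{\lat}{\mathfrak{t}}
\newcommand{\laso}{\mathfrak{so}}\newcommand{\del}{\partial}
\newcommand{\End}{\mathrm{End}}\newcommand{\Hom}{\mathrm{Hom}}\newcommand{\ad}{\mathrm{ad}}
\newcommand{\Sp}{\mathrm{Sp}}\newcommand{\Spin}{\mathrm{Spin}}\newcommand{\SU}{\mathrm{SU}}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
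\newtheorem{definition}[theorem]{Definition}
\newtheorem{condition}[theorem]{Condition}

\title[Huygens' principle on homogeneous vector bundles]
{Hadamard's problem for invariant wave operators on homogeneous vector bundles over symmetric spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In Part 1 we consider wave operators $\del_t^2+L$, where $L$ is any invariant operator of Laplace type on a homogeneous vector bundle over a symmetric space of non-positive curvature, or over its compact dual. We prove that Huygens' principle forces all root multiplicities to be even and the rank to be odd. Under a diagonalizability condition it also forces one explicit matrix to vanish, and in rank at least three these conditions are sufficient.

In Part 2 we solve Hadamard's problem for two classes. For the canonical connection on an irreducible bundle, Huygens' principle requires a minuscule isotropy representation, and we list all cases. For arbitrary invariant operators on multiplicity free bundles over irreducible spaces, which includes every irreducible bundle in rank one, there are exactly two families besides the flat one. One of them consists of infinitely many self-adjoint Huygens systems with non-flat connection on $\bbR\times S^{n}$, for each odd $n\ge5$. The simplest is $\del_t^2+(D+\frac32)^2$, with $D$ the Dirac operator of $S^5$.
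\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivation and history}
A wave equation satisfies Huygens' principle if a sharp signal leaves no tail behind its front. Hadamard \cite{Had} asked for the determination of all equations with this property. The classical wave equation in odd space dimension $n\ge3$ is the basic example. Examples not equivalent to it were found by Stellmacher \cite{Ste}, and a large class attached to Coxeter groups by Berest and Veselov \cite{BV1}. The problem makes equal sense for systems. We refer to G\"unther \cite{Gun} for the general theory, and to Chalykh, Goncharenko and Veselov \cite{CGV} for integrable operators with matrix potentials.

Symmetric spaces are the main source of curved examples, and the scalar case is well understood. Lax and Phillips \cite{LP} treated odd dimensional spheres. Helgason \cite{Hel2} and \'Olafsson and Schlichtkrull \cite{OS} proved Huygens' principle for the shifted wave equation on odd dimensional spaces $G/K$ such that $G$ has one conjugacy class of Cartan subgroups. See \cite{BOS2} for the converse direction, \cite{BO} for duality, and \cite{CV} for the relation with integrable systems.

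The closest earlier work on vector bundles is that of Branson, \'Olafsson and Schlichtkrull \cite{BOS1}. They developed a bundle valued Radon transform and applied it to invariant wave equations such as the Dirac equation. This method provides sufficient conditions. As far as we know, it has not been determined which homogeneous bundles carry an invariant Huygens operator. The question has more room than the scalar one, because an invariant operator on a bundle can have a first order term.

\subsection{Results}
Let $X=G/K$ be a simply connected symmetric space of non-positive curvature, of dimension $n$ and rank $r$. Let $(\tau,V)$ be a finite dimensional unitary representation of $K$. The invariant operators of Laplace type on the associated bundle are
\begin{equation}\label{eq:L}
L=-\sum_{i=1}^n\bigl(X_i+A(X_i)\bigr)^2+B,\qquad A\in\Hom_K(\lap,\End(V)),\quad B\in\End_K(V).
\end{equation}
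Here $(X_i)$ is an orthonormal basis of the tangent space $\lap$. The map $A$ specifies an invariant connection, and $A=0$ is the canonical one. We call $L$ a Huygens operator if $\del_t^2+L$ satisfies Huygens' principle. All results transfer to the compact dual of $X$, see Subsection \ref{ss:had}.

In Part \ref{part:1} we first prove, with no assumption on $(\tau,A,B)$, that Huygens operators only exist if the root multiplicities are even and $r$ is odd (Theorem \ref{thm:even}). The proof follows the matrix valued Hadamard coefficients into the complexification of a flat and computes their poles. The use of poles is modelled on the analysis of singular potentials in \cite{BV2,CGV}. We then attach a mass matrix $Q$ to $L$. Under a diagonalizability condition we show that $Q=0$ is necessary, and sufficient if $r\ge3$ (Theorem \ref{thm:crit}). The sufficiency is the Radon transform argument of \cite{Hel2,OS,BOS1}. The necessity comes from the Taylor coefficients of the tail.

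In Part \ref{part:2} we solve the equation $Q=0$. Theorem \ref{thm:can} lists all Huygens operators with $A=0$ on irreducible bundles. Theorem \ref{thm:mf} lists all Huygens operators, with arbitrary $A$, when $X$ is irreducible and $\tau$ is irreducible and multiplicity free under the centralizer $M$ of a maximal flat. In the latter case there are three possibilities:
\begin{enumerate}
\item[(a)] the connection is flat, so that the system is a sum of scalar equations;
\item[(b)] $r\ge3$, the representation $\tau$ is minuscule, and the connection is an arbitrary invariant one;
\item[(c)] $X$ is the hyperbolic space of dimension $2k+1\ge5$, the highest weight of $\tau$ is $(s,\dots,s,\frac12,\dots,\frac12)$, and the connection belongs to an explicit finite set of non-flat ones.
\end{enumerate}
We have not met the operators in (c), or those in (b) with a general connection, in the literature. By conformal invariance, (c) yields smooth self-adjoint Huygens systems with non-zero curvature on Minkowski space of every even dimension at least six (Corollary \ref{cor:mink}).

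\subsection{Outlook}
We do not classify the Huygens operators with $A\ne0$ on reducible bundles, on bundles with $M$-multiplicities, or over reducible spaces. Theorem \ref{thm:even} applies to all of these, and Theorem \ref{thm:crit} applies whenever Condition \ref{cond:diag} holds. What is missing in general is an understanding of systems with constant, non-commuting coefficients on a flat. We also leave aside products having both compact and non-compact factors.

\part{Invariant wave operators on arbitrary homogeneous bundles}\label{part:1}

\section{Hadamard coefficients and radial parts}

\subsection{Notation}
We take $G=G_0\times\bbR^d$, with $G_0$ simply connected, semisimple and without compact factors. Let $\theta$ be the Cartan involution, equal to $-1$ on $\bbR^d$, and write $\lag=\lak\oplus\lap$. The metric comes from an invariant form $\langle\cdot,\cdot\rangle$ on $\lag$, positive on $\lap$ and negative on $\lak$. Put $o=eK$. Sections of the bundle are functions $f\colon G\to V$ with $f(gk)=\tau(k)^{-1}f(g)$, and $\lag$ acts by differentiation on the right.

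Fix a maximal abelian subspace $\laa\subset\lap$, with orthonormal basis $(H_j)$, partial derivatives $\del_j$ and Laplacian $\Delta$. Let $M$ be its centralizer in $K$. We write $m_\beta$ for the multiplicity of a restricted root $\beta$ and $H_\beta\in\laa$ for its dual vector. A positive system determines the chamber $\laa^+$, the group $N$ and the half sum $\rho$.

Choose a basis $(E_\alpha)$ of the Lie algebra of $N$ consisting of root vectors, orthonormal for $-\langle\cdot,\theta\cdot\rangle$. The index $\alpha$ also denotes the root of $E_\alpha$, so sums and products over $\alpha$ run over the positive roots counted with multiplicity. Put
\[
Y_\alpha=\tfrac1{\sqrt2}(E_\alpha+\theta E_\alpha)\in\lak,\qquad P_\alpha=\tfrac1{\sqrt2}(E_\alpha-\theta E_\alpha)\in\lap .
\]
The $H_j$ and $P_\alpha$ form an orthonormal basis of $\lap$, and
\begin{equation}\label{eq:brackets}
[H,Y_\alpha]=\alpha(H)P_\alpha\quad(H\in\laa),\qquad [Y_\alpha,P_\alpha]=H_\alpha .
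\end{equation}
Let $C_K,C_M\in\End(V)$ be the non-negative Casimir operators of $\lak$ and $\lam$. Then $C_K-C_M=-\sum_\alpha\tau(Y_\alpha)^2$.

\subsection{Hadamard's criterion}\label{ss:had}
For a smooth section $f$ let $S(t)f$ be the solution at time $t$ of
\[
(\del_t^2+L)u=0,\qquad u(0)=0,\qquad \del_tu(0)=f .
\]
It exists, is unique and propagates with speed at most one, see \cite[Ch.~3]{BGP}.

\begin{definition}
The operator $L$ is a Huygens operator if, for all sufficiently small $t>0$, we have $(S(t)f)(o)=0$ whenever $f$ is supported in the open ball of radius $t$ around $o$.
\end{definition}

By homogeneity the choice of $o$ plays no role. In all positive cases below, the proof gives this vanishing on $X$ for every $t>0$.

The Hadamard coefficients of $L$ are the unique smooth functions $u_k\colon G\to\End(V)$, $k\in\bbN_0$, which satisfy
\begin{equation}\label{eq:sph}
F(k_1gk_2)=\tau(k_2)^{-1}F(g)\tau(k_1)^{-1},\qquad k_1,k_2\in K,
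\end{equation}
together with $u_0(e)=1$ and the formal identity
\begin{equation}\label{eq:heat}
(\del_s+L)\Bigl(s^{-n/2}e^{-d(o,go)^2/4s}\sum_{k\ge0}u_k(g)s^k\Bigr)=0 .
\end{equation}
They are real analytic. Up to non-zero constants they are also the Hadamard coefficients of $\del_t^2+L$, which therefore do not depend on $t$.

Hadamard's criterion \cite{Had}, \cite[Ch.~IV]{Gun} states that Huygens' principle holds if and only if the dimension $n+1$ is even and the coefficient of index $(n-1)/2$ vanishes on the light cone. The light cone projects onto a neighbourhood of $o$. Hence
\begin{equation}\label{eq:hadamard}
L\text{ is a Huygens operator}\iff n\text{ is odd and }u_{(n-1)/2}=0 .
\end{equation}

The dual space has Lie algebra $\lak\oplus i\lap$. The element $-L$ of $U(\lag_\bbC)\otimes\End(V)$ defines an operator $L^\vee$ of Laplace type on it, with $A^\vee(iY)=iA(Y)$ and $B^\vee=-B$. Write \eqref{eq:heat} in exponential coordinates, continue from $\lap$ to $i\lap$, and replace $s$ by $-s$. This shows that the Hadamard coefficients of $L^\vee$ are the continuations of $(-1)^ku_k$. By \eqref{eq:hadamard}, $L^\vee$ is a Huygens operator if and only if $L$ is. For scalar operators this is the duality principle of \cite{BO}.

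\subsection{Radial parts}
If $F$ satisfies \eqref{eq:sph}, then $H\mapsto F(\exp H)$ takes values in $\End_M(V)$. The following is the usual radial part calculation, cf.~\cite{CM}.

\begin{lemma}\label{lem:rad}
On functions satisfying \eqref{eq:sph}, restricted to $\exp\laa^+$, we have
\[
-L=\Delta+\sum_\alpha\coth\alpha\,\del_{H_\alpha}+2\sum_jA(H_j)\del_j+\sum_\alpha\bigl(T_\alpha^2-2A(P_\alpha)T_\alpha\bigr)+\sum_iA(X_i)^2-B,
\]
where $T_\alpha F=\coth\alpha\;\tau(Y_\alpha)F-(\sinh\alpha)^{-1}F\tau(Y_\alpha)$.
\end{lemma}

\begin{proof}
Put $Z=\mathrm{Ad}(\exp(-H))Y_\alpha=\cosh\alpha(H)\,Y_\alpha-\sinh\alpha(H)\,P_\alpha$. At the point $\exp H$, a factor $Z$ on the left of a monomial in $U(\lag)$ acts as $F\mapsto-F\tau(Y_\alpha)$. A factor $Y_\alpha$ on the right acts as $F\mapsto-\tau(Y_\alpha)F$. Solve for $P_\alpha$ and use $[Y_\alpha,Z]=-\sinh\alpha(H)\,H_\alpha$. Then $P_\alpha$ acts as $-T_\alpha$, and $P_\alpha^2$ acts as $T_\alpha^2+\coth\alpha\,\del_{H_\alpha}$. Substitute this in \eqref{eq:L}.
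\end{proof}

Let $\delta=\prod_\alpha\sinh\alpha$. Conjugation by $\delta^{1/2}$ gives
\[
\widetilde L=\delta^{1/2}L\delta^{-1/2}=-\Delta-2\sum_jA(H_j)\del_j+W .
\]
Here $W$ is a meromorphic function on $\laa_\bbC$ with values in $\End(\End_M(V))$, of the form
\begin{equation}\label{eq:W}
W=\delta^{-1/2}\Delta(\delta^{1/2})-\sum_\alpha T_\alpha^2+W_1 ,
\end{equation}
and $W_1$ has at most simple poles. All poles lie on the hyperplanes $\alpha\in\pi i\bbZ$.

Put $\widetilde u_k(H)=\delta(H)^{1/2}u_k(\exp H)$, and let $E$ be the Euler vector field of $\laa$. Then \eqref{eq:heat} becomes
\begin{equation}\label{eq:transport}
\Bigl(E+A(H)+k-\frac{n-r}2\Bigr)\widetilde u_k=-\widetilde L\,\widetilde u_{k-1},\qquad
\widetilde u_0=\prod_\alpha\alpha(H)^{1/2}\,e^{-A(H)} .
\end{equation}

\section{Poles of the Hadamard coefficients}

Fix a simple restricted root $\beta$ and put $m=m_\beta+m_{2\beta}$. Choose $H_0\in\laa_\bbC$ with $\beta(H_0)=2\pi i$ and with $\mathrm{Re}\,\alpha(H_0)>0$ for all positive roots $\alpha$ not proportional to $\beta$. Put $y=\beta-2\pi i$.

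\begin{lemma}\label{lem:R}
Near $H_0$ we have $W=|\beta|^2R\,y^{-2}+O(y^{-1})$. Here $R$ is a constant endomorphism of $\End_M(V)$, and its eigenvalues are of the form $(\ell+\frac m2)(\ell+\frac m2-1)$ with $\ell\in\bbN_0$.
\end{lemma}

\begin{proof}
Near $H_0$ the function $\delta$ is $y^m$ times a unit. For $\alpha=c\beta$ we have $T_\alpha=(cy)^{-1}\ad\,\tau(Y_\alpha)+O(1)$, and the other $T_\alpha$ are regular. So \eqref{eq:W} gives the expansion, with
\[
R=\frac m2\Bigl(\frac m2-1\Bigr)-\sum_{\alpha\in\bbR\beta}|\alpha|^{-2}\bigl(\ad\,\tau(Y_\alpha)\bigr)^2 .
\]

Let $S^m$ be the unit sphere in the span of $e=H_\beta/|\beta|$ and the $P_\alpha$ with $\alpha\in\bbR\beta$. The centralizer of $\ker\beta$ in $K$ acts transitively on $S^m$, and the stabilizer of $e$ is $M$. Hence $F\in\End_M(V)$ extends to an equivariant function $\widetilde F(ke)=\tau(k)F\tau(k)^{-1}$ on $S^m$.

By \eqref{eq:brackets}, the curves $t\mapsto\exp(tY_\alpha/|\alpha|)e$ are great circles of unit speed whose directions form an orthonormal basis at $e$. So the sum in $R$, applied to $F$, is the value at $e$ of the spherical Laplacian of $\widetilde F$. The Laplacian preserves equivariant functions, and its eigenvalues are $-\ell(\ell+m-1)$. This gives the claim.
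\end{proof}

\begin{theorem}\label{thm:even}
Suppose that a non-zero homogeneous bundle over $X$ carries an invariant Huygens operator. Then all root multiplicities of $X$ are even and $r$ is odd.
\end{theorem}

\begin{proof}
The tube $\mathcal T=\laa^++i\laa$ is a convex cone on which $\delta$ has no zeros and $W$ has no poles. Each $\widetilde u_k$ is holomorphic on the intersection of $\mathcal T$ with a neighbourhood of $0$. Integrating \eqref{eq:transport} along rays, we extend the $\widetilde u_k$ one after another to holomorphic functions on $\mathcal T$.

Near $H_0$ we use coordinates $H=e^z\eta$, with $\eta$ in the hyperplane $\beta=2\pi i$. Then $E=\del_z$ and $y=2\pi i(e^z-1)$. The points with $\eta$ close to $H_0$, $z$ small and $\mathrm{Im}\,z<0$ lie in $\mathcal T$. We say that a holomorphic function $f$ on this set has leading term $c(\eta)z^{-k}$ if $z^kf\to c$ as $z\to0$ in every closed subsector of the lower half plane, locally uniformly in $\eta$.

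By Cauchy's estimates such a relation can be differentiated in $z$ and in $\eta$. The coefficient of $\del_z^2$ in $\Delta$ is $|\beta|^2/\beta(H)^2$, which equals $\kappa=|\beta|^2/(2\pi i)^2$ at $z=0$. So if $f$ has leading term $cz^{-k}$, then Lemma \ref{lem:R} shows that $\widetilde Lf$ has leading term
\[
\kappa\bigl(R-k(k+1)\bigr)c\,z^{-k-2}.
\]

The left hand side of \eqref{eq:transport} is $\del_z$ plus a matrix that is holomorphic at $z=0$. We remove this matrix by a holomorphic integrating factor equal to $1$ at $z=0$, and integrate. By induction $\widetilde u_k$ has leading term $c_kz^{-k}$, where
\[
c_{k+1}=\frac{\kappa}{k+1}\bigl(R-k(k+1)\bigr)c_k,\qquad c_0=\prod_\alpha\alpha(\eta)^{1/2}e^{-A(\eta)}\ne0 .
\]
If $m$ is odd, then no eigenvalue of $R$ is an integer. In that case no $c_k$ vanishes, so no $u_k$ vanishes, which contradicts \eqref{eq:hadamard}.

Thus $m_\beta+m_{2\beta}$ is even for each simple root, and by Weyl group invariance for each indivisible root. If $2\beta$ is a root, then $m_\beta$ is even and $m_{2\beta}$ is odd, see \cite[Ch.~X, Table VI]{Hel1}. Hence the root system is reduced and all multiplicities are even. Finally $n=r+\sum_{\beta>0}m_\beta$ is odd by \eqref{eq:hadamard}, so $r$ is odd.
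\end{proof}

\section{The tail of the wave kernel}

From now on the multiplicities are even. We recall the structure of these spaces from \cite[Ch.~IX, \S6 and Ch.~X]{Hel1}. The group $G$ has one conjugacy class of Cartan subgroups, $K$ is compact and semisimple, and a Cartan subalgebra $\lat$ of $\lam$ is one of $\lak$. The non-Euclidean irreducible factors are as follows.
\begin{equation}\label{eq:table}
\begin{array}{l|l|l|l}
G&K&M&\text{rank}\\\hline
K_\bbC&K\text{ simple}&\text{maximal torus}&\mathrm{rank}(K)\\
\Spin(2k+1,1)&\Spin(2k+1)&\Spin(2k)&1\\
\SU^*(2m),\ m\ge3&\Sp(m)&\Sp(1)^m&m-1\\
E_{6(-26)}&F_4&\Spin(8)&2
\end{array}
\end{equation}
In each case the short roots of $K$ are not roots of $M$. If there is only one root length, we call all roots short.

\subsection{The Radon transform}
The roots of $\lat\oplus\laa$ with positive restriction to $\laa$ come in pairs $\beta\pm\gamma$, with $0\ne\gamma\in i\lat^*$. We identify an $M$-type $\sigma$ with its highest weight and put
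\begin{equation}\label{eq:mu}
\mu_\sigma(\nu)=\prod_{\{\beta\pm\gamma\}}\bigl(\langle\nu,\beta\rangle^2+\langle\sigma+\rho_M,\gamma\rangle^2\bigr),\qquad \nu\in\laa^*_\bbC .
\end{equation}
This is an even polynomial of degree $n-r$. Its top degree part is non-negative on $\laa^*$ and does not depend on $\sigma$.

For these groups Harish-Chandra's Plancherel formula \cite{HC}, \cite[Thm.~13.11]{Kna} says that, for $\phi\in C_c^\infty(G)$ and a suitable normalization of $d\nu$,
\begin{equation}\label{eq:planch}
\phi(e)=\sum_{\sigma}\dim\sigma\int_{\laa^*}\Theta_{\sigma,\nu}(\phi)\mu_\sigma(\nu)\,d\nu .
\end{equation}
The principal series characters in this formula are
\[
\Theta_{\sigma,\nu}(\phi)=\int_K\int_M\int_\laa\int_N\phi(kn\exp(H)mk^{-1})\chi_\sigma(m)e^{(i\nu-\rho)(H)}\,dn\,dH\,dm\,dk .
\]

For a smooth section $f$ with compact support, define
\[
\calR f(k,H)=e^{-\rho(H)}\int_Nf(kn\exp H)\,dn .
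\]
Since $d(o,n\exp(H)o)\ge|H|$, this vanishes for $|H|>R_0$ if $f$ is supported in the ball of radius $R_0$ around $o$. Let $\mu(\nu)\in\End_M(V)$ act as $\mu_\sigma(\nu)$ on the $\sigma$-isotypic part of $V$.

\begin{definition}
The mass matrix of $L$ is
\[
Q=B+|\rho|^2-\sum_\alpha\bigl(\tau(Y_\alpha)+A(P_\alpha)\bigr)^2\in\End_M(V).
\]
\end{definition}

\begin{proposition}\label{prop:radon}
For a suitable normalization of $dn$ we have
\begin{gather}
f(e)=\int_K\tau(k)\bigl(\mu(-i\del)\calR f(k,\cdot)\bigr)(0)\,dk,\label{eq:inv}\\
\calR(Lf)=\widehat L\,\calR f,\qquad \widehat L=-\sum_j\bigl(\del_j+A(H_j)\bigr)^2+Q .\label{eq:intertw}
\end{gather}
\end{proposition}

\begin{proof}
Apply \eqref{eq:planch} to the components of $f$. We have
\[
f(kn\exp(H)mk^{-1})=\tau(k)\tau(m)^{-1}f(kn\exp H),
\]
and $\dim\sigma\int_M\chi_\sigma(m)\tau(m)^{-1}dm$ is the $\sigma$-isotypic projection. Fourier inversion on $\laa$ gives \eqref{eq:inv}.

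Since $L$ commutes with left translations, for \eqref{eq:intertw} it suffices to apply $L$ to a left $N$-invariant section $F$. Write $F(\exp H)=e^{\rho(H)}\phi(H)$. At points of $\exp\laa$, every monomial in $U(\lag)$ that starts with some $E_\alpha$ annihilates $F$. Moreover
\[
P_\alpha=\sqrt2E_\alpha-Y_\alpha,\qquad P_\alpha^2=Y_\alpha^2-H_\alpha-2E_\alpha\,\theta E_\alpha .
\]
Hence $P_\alpha$ acts as $\tau(Y_\alpha)$, and $P_\alpha^2$ acts as $\tau(Y_\alpha)^2-\del_{H_\alpha}$. On $\phi$ the operator $-L$ therefore acts as
\[
\sum_j\bigl(\del_j+A(H_j)\bigr)^2-|\rho|^2-B+\sum_\alpha\bigl(\tau(Y_\alpha)^2+2A(P_\alpha)\tau(Y_\alpha)+A(H_\alpha)+A(P_\alpha)^2\bigr).
\]
By \eqref{eq:brackets} and equivariance, $A(H_\alpha)=[\tau(Y_\alpha),A(P_\alpha)]$. So the last summand is $(\tau(Y_\alpha)+A(P_\alpha))^2$.
\end{proof}

\subsection{The criterion}
To evaluate the tail we impose the following condition.

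\begin{condition}\label{cond:diag}
The endomorphisms $A(H)$, $H\in\laa$, and $Q$ are simultaneously diagonalizable.
\end{condition}

These endomorphisms commute with $M$. Under Condition \ref{cond:diag} we can therefore write $V=\bigoplus_jV_j$, where $V_j$ is an irreducible $M$-module of type $\sigma_j$ and dimension $d_j$. On $V_j$ the map $A|_\laa$ acts by some $a_j\in\laa_\bbC^*$, and $Q$ acts by some $q_j\in\bbC$. Let $p_j$ be the projection onto $V_j$ and put $\mu_j=\mu_{\sigma_j}$.

\begin{theorem}\label{thm:crit}
Suppose that the multiplicities are even, that $r$ is odd, and that Condition \ref{cond:diag} holds.
\begin{enumerate}
\item If $L$ is a Huygens operator, then $Q=0$.
\item If $r\ge3$ and $Q=0$, then $L$ is a Huygens operator.
\item Let $r=1$ and $Q=0$. If $\mu_j(ia_j)=0$ for all $j$, then $L$ is a Huygens operator. If $L$ is a Huygens operator, then $\sum_jd_j\mu_j(ia_j)=0$.
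\end{enumerate}
\end{theorem}

\begin{proof}
Write $r=2l+1$. In the region $|H|<t$, the fundamental solution of $\del_t^2-\Delta+q$ on $\bbR\times\laa$ is given by the Riesz series, cf.~\cite[Ch.~1]{BGP},
\[
\mathcal E_q(t,H)=\frac1{2(4\pi)^l}\sum_{p\ge0}\frac{(-q)^{p+l}}{(p+l)!\,p!}\Bigl(\frac{t^2-|H|^2}4\Bigr)^p .
\]
On $V_j$ we have $\widehat L=e^{-a_j}(-\Delta+q_j)e^{a_j}$. Put
\[
\Psi_j(t,H)=\mu_j(-i\del)\bigl(e^{-a_j}\mathcal E_{q_j}\bigr)=e^{-a_j(H)}\mu_j(-i\del+ia_j)\mathcal E_{q_j}(t,H).
\]
Let $f$ be supported in the open ball of radius $t$. By \eqref{eq:intertw}, $\calR S(t)f$ solves the Cauchy problem for $\del_t^2+\widehat L$. Applying \eqref{eq:inv} to $S(t)f$ gives
\begin{equation}\label{eq:tail}
(S(t)f)(e)=\sum_j\int_K\int_\laa\Psi_j(t,-H)\,\tau(k)p_j\calR f(k,H)\,dH\,dk .
\end{equation}

Suppose first that $Q=0$. If $l\ge1$, all $\Psi_j$ vanish. If $l=0$, then $\Psi_j=\frac12\mu_j(ia_j)e^{-a_j}$. This proves (2) and the first half of (3).

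Now let $L$ be a Huygens operator. In \eqref{eq:tail} let $f$ run through an approximate identity tending to the point mass at $o$ with value $v\in V$. Then $\calR f(k,H)\,dH$ tends to a positive multiple of $\tau(k)^{-1}v\,\delta_0$, uniformly in $k$. Hence $\sum_j\Psi_j(t,0)\int_K\tau(k)p_j\tau(k)^{-1}dk=0$. Taking the trace, we get
\begin{equation}\label{eq:trace}
\sum_jd_j\Psi_j(t,0)=0\qquad\text{for small }t>0 .
\end{equation}
This proves the second half of (3).

To prove (1), put $w=(n-r)/2$ and define numbers $b_{j,v}$, $v\in\bbN_0$, by
\[
\mu_j(-i\del+ia_j)\,|H|^{2v}\big|_{H=0}=(-4)^vv!\,b_{j,v}.
\]
They vanish for $v>w$. The number $b_{j,w}$ is a fixed positive multiple of the mean over the unit sphere of the top degree part of $\mu_j$. So it is positive and independent of $j$. Expanding $\mathcal E_{q_j}$ gives
\[
\Psi_j(t,0)=\frac1{2(4\pi)^l}\sum_{p\ge0}\frac{(t^2/4)^p}{p!}\sum_{v=0}^wb_{j,v}\frac{(-q_j)^{p+v+l}}{(p+v+l)!}.
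\]
Take the coefficient of $t^{2p}$ in \eqref{eq:trace} and multiply by $(p+w+l)!$. For all $p\ge1$ we obtain
\[
\sum_{q\ne0}(-q)^p\sum_{v=0}^w(-q)^{v+l}\,\frac{(p+w+l)!}{(p+v+l)!}\sum_{j:\,q_j=q}d_jb_{j,v}=0 .
\]
The quotient of factorials is a polynomial in $p$ of degree $w-v$. The sequences $p\mapsto p^h(-q)^p$, for $h\in\bbN_0$ and $q\ne0$, are linearly independent. It follows that $\sum_{j:\,q_j=q}d_jb_{j,v}=0$ for every $v$ and every $q\ne0$. For $v=w$ all terms are positive, so the sum must be empty. Hence all $q_j$ are zero.
\end{proof}

\part{Classification}\label{part:2}

\section{The canonical connection}

We first fix notation for the hyperbolic space $\bbH^{2k+1}$, normalized to have curvature $-1$. An irreducible representation of $\Spin(2k+1)$ has a highest weight $\tau=(\tau_1,\dots,\tau_k)$. By the branching rule \cite[Ch.~8]{GW} it contains each $M$-type $\sigma$ with
\begin{equation}\label{eq:branch}
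\tau_1\ge\sigma_1\ge\tau_2\ge\dots\ge\sigma_{k-1}\ge\tau_k\ge|\sigma_k|,\qquad \sigma_j-\tau_j\in\bbZ,
\end{equation}
exactly once, and no others. Put $\ell_j=\sigma_j+k-j$. Then
\begin{equation}\label{eq:hyp}
C_M|_\sigma=\sum_{j=1}^k\ell_j^2-|\rho_M|^2,\qquad \mu_\sigma(\nu)=\prod_{j=1}^k(\nu^2+\ell_j^2).
\end{equation}

The $\sigma_j$ in \eqref{eq:branch} vary independently of each other. Let $J(\tau)$ be the set of indices $j$ for which $\ell_j^2$ takes more than one value. It is empty precisely when $\tau_1=\dots=\tau_k\in\{0,\frac12\}$. So $C_M$ is scalar precisely for the trivial representation and the spin representation.

We call an irreducible representation of $K$ minuscule if its weights form a single Weyl group orbit. This includes the trivial representation.

\begin{lemma}\label{lem:minuscule}
Let the multiplicities be even and let $\tau$ be irreducible. Then $C_M$ is scalar on $V$ if and only if $\tau$ is minuscule.
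\end{lemma}

\begin{proof}
The centralizer of $\lat$ in $\lap$ is $\laa$. So $N_K(\lat)$ normalizes $\laa$ and $M$, and therefore commutes with $C_M$. If $\tau$ is minuscule, then $C_M$ preserves the one-dimensional weight spaces and $N_K(\lat)$ permutes them transitively. Hence $C_M$ is scalar.

Conversely, let $C_M$ be scalar and let $\beta$ be a restricted root. The root spaces of $\pm\beta$ generate a subalgebra $\laso(m_\beta+1,1)$ which is normalized by $\lam$. Let $\lak_\beta\cong\laso(m_\beta+1)$ be its intersection with $\lak$. Then $\lam+\lak_\beta=\lak_\beta\oplus\lam'$ and $\lam=\laso(m_\beta)\oplus\lam'$, where $\lam'$ commutes with $\lak_\beta$.

On an irreducible $(\lam+\lak_\beta)$-submodule of $V$, the Casimir operator of $\lam'$ is scalar, and hence so is that of $\laso(m_\beta)$. By the remarks above, $V|_{\lak_\beta}$ is a sum of trivial and spin representations. Thus $|\langle\xi,\gamma^\vee\rangle|\le1$ for every weight $\xi$ of $V$ and every root $\gamma$ of $\lak_\beta$ that is not a root of $\lam$.

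As $\beta$ varies, these $\gamma$ exhaust the roots of $K$ that are not roots of $M$. By \eqref{eq:table} they include all short roots. The highest coroot of a simple factor is the coroot of a short root, so $\tau$ is minuscule.
\end{proof}

\begin{theorem}\label{thm:can}
Let $X$ be a simply connected symmetric space of non-positive curvature, let $\tau$ be irreducible and let $A=0$. Then $L$ is a Huygens operator if and only if one of the following holds.
\begin{enumerate}
\item $X=\bbH^{2k+1}$ with $k\ge1$, the representation $\tau$ is trivial, and $B=-|\rho|^2$.
\item The multiplicities are even, $r\ge3$ is odd, $\tau$ is minuscule, and $B=C_M-C_K-|\rho|^2$.
\end{enumerate}
\end{theorem}

\begin{proof}
By Theorem \ref{thm:even} we may assume that the multiplicities are even and $r$ is odd. The operators $B$ and $C_K$ are scalar, and $Q=B+|\rho|^2+C_K-C_M$. So Condition \ref{cond:diag} holds. By Lemma \ref{lem:minuscule}, $Q=0$ means that $\tau$ is minuscule and that $B$ has the stated value. For $r\ge3$ the result now follows from Theorem \ref{thm:crit}.

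For $r=1$ we use Theorem \ref{thm:crit}(3), with all $a_j=0$. If $X=\bbR$, then $\mu=1$ and Huygens' principle fails. If $X=\bbH^{2k+1}$, then by \eqref{eq:hyp} the number $\mu_\sigma(0)$ is zero for the trivial representation. It is positive for both $M$-types of the spin representation.
\end{proof}

If $A=0$ and $B$ is diagonalizable, then $L$ is a direct sum of operators on irreducible bundles. So Theorem \ref{thm:can} also settles that case.

\section{Multiplicity free bundles}

We now allow an arbitrary $A$, under the following assumption.

\begin{condition}\label{cond:mf}
The space $X$ is irreducible of non-compact type, $\tau$ is irreducible, and $\tau|_M$ is multiplicity free.
\end{condition}

Then $\End_M(V)$ is commutative and semisimple, so Condition \ref{cond:diag} holds for every $L$. The connection defined by $A$ has curvature $[A(Y),A(Y')]-\tau([Y,Y'])$. It is flat exactly when $\tau$ and $A$ are the restrictions to $\lak$ and $\lap$ of a representation $\psi$ of $\lag$.

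\begin{theorem}\label{thm:mf}
Assume Condition \ref{cond:mf}. There is a value of $B$ for which $L$ is a Huygens operator if and only if the multiplicities are even, $r$ is odd, and one of the following holds.
\begin{enumerate}
\item[(a)] The connection is flat.
\item[(b)] We have $r\ge3$ and $\tau$ is minuscule. In this case $\tau$ extends to a representation $\psi$ of $\lag$, and $A=c\,\psi|_\lap$ with $c\in\bbC$ arbitrary.
\item[(c)] We have $X=\bbH^{2k+1}$ and, for some $1\le h<k$ and $s\in\frac12+\bbN_0$,
\[
\tau=(\underbrace{s,\dots,s}_{h},\tfrac12,\dots,\tfrac12).
\]
For a unit vector $H\in\laa$, the operator $A(H)$ acts on the $M$-type $\sigma$ by $\pm2\sigma_k(\sigma_h+k-h)$, with a sign that does not depend on $\sigma$.
\end{enumerate}
The value of $B$ is unique, and it is determined by $Q=0$. For each $(k,h,s)$ and each sign in (c) there is exactly one such $A$, and its connection is not flat.
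\end{theorem}

The proof occupies the rest of this section. By Theorem \ref{thm:even} we may assume that the multiplicities are even and $r$ is odd. By Theorem \ref{thm:crit}(1) we must have $Q=0$. This can be achieved by a choice of the scalar $B$, necessarily unique, exactly when $Q$ is scalar.

\subsection{The mass matrix}

\begin{lemma}\label{lem:Q}
Under Condition \ref{cond:mf} we have
\[
Q=b-C_M+\sum_jA(H_j)^2,\qquad b=B+|\rho|^2+C_K-\sum_iA(X_i)^2\in\bbC .
\]
If $\tau$ extends to a representation $\psi$ of $\lag$ and $A=c\,\psi|_\lap$, then $Q-(c^2-1)C_M$ is scalar.
\end{lemma}

\begin{proof}
The operator $b$ commutes with $K$, so it is scalar. Fix a positive root $\beta$ and sum over the indices $\alpha$ whose root is $\beta$. By \eqref{eq:brackets},
\[
\Bigl[\sum\tau(Y_\alpha)^2,A(H)\Bigr]=-\beta(H)\sum\bigl(\tau(Y_\alpha)A(P_\alpha)+A(P_\alpha)\tau(Y_\alpha)\bigr).
\]
The left hand side is a commutator in $\End_M(V)$, so it is zero. Hence the mixed terms in $Q$ cancel, which gives the first formula.

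For $A=\psi|_\lap$ we have $Q=B+|\rho|^2-2\sum_\alpha\psi(E_\alpha)^2$. The sum is a nilpotent element of $\End_M(V)$, so it is zero. By the first formula, $\sum_j\psi(H_j)^2-C_M$ is then scalar. This implies the second statement.
\end{proof}

In case (a), the map $f\mapsto\psi(g)f(g)$ turns $L$ into a sum of copies of a scalar operator. For $B=-|\rho|^2$ this is a Huygens operator, by Theorem \ref{thm:can}.

\subsection{Rank one}
Here $X=\bbH^{2k+1}$. The space $\Hom_K(\lap,\End(V))$ has dimension one if $\tau_k>0$ and is zero otherwise, see \cite{Feg}. A generator is obtained as follows, cf.~\cite{Bra}. Compose the Hodge operator $\lap\to\bigwedge^{2k}\lap$ with the equivariant map $\bigwedge^{2k}\lap\to U(\lak)$ that sends a volume element of a hyperplane to the Pfaffian of the orthogonal Lie algebra of that hyperplane.

The unit vector $H\in\laa$ is sent to the Pfaffian of $\lam=\laso(2k)$. This element is central in $U(\lam)$ and acts on $\sigma$ by a fixed non-zero multiple of $\ell_1\cdots\ell_k$. So in all cases the possible $A$ are those for which $A(H)$ acts on $\sigma$ by
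\[
a_\sigma=c\,\ell_1\cdots\ell_k,\qquad c\in\bbC .
\]
By Lemma \ref{lem:Q} and \eqref{eq:hyp}, $Q$ is scalar if and only if
\begin{equation}\label{eq:const}
c^2\ell_1^2\cdots\ell_k^2-(\ell_1^2+\dots+\ell_k^2)
\end{equation}
takes the same value on all $\sigma$ in \eqref{eq:branch}. If $h\in J(\tau)$, then varying $\ell_h$ shows that this requires
\begin{equation}\label{eq:c}
c^2\prod_{j\ne h}\ell_j^2=1\qquad\text{for all }\sigma .
\end{equation}
Equation \eqref{eq:c} cannot hold if $J(\tau)$ has a second element. Two cases remain.

\emph{The case $J(\tau)=\{h\}$.} Now \eqref{eq:c} is also sufficient for \eqref{eq:const} to be constant. It gives $a_\sigma^2=\ell_h^2$, so $\mu_\sigma(ia_\sigma)=0$ by \eqref{eq:hyp}. By Theorem \ref{thm:crit}(3), both solutions $\pm c$ of \eqref{eq:c} give Huygens operators.

If $h=k$, then $\tau=(s,\dots,s)$ with $s\ge1$. This is the restriction of the two $\lag$-modules with highest weights $(s,\dots,s,\pm s)$. They provide two flat connections, which must be the two solutions. So we are in case (a).

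If $h<k$, then $\tau_1=\dots=\tau_h>\tau_{h+1}=\dots=\tau_k\in\{0,\frac12\}$. The value $0$ is excluded by \eqref{eq:c}. So $\ell_k=\sigma_k=\pm\frac12$, and we obtain case (c) with $s\ge\frac32$.

\emph{The case $J(\tau)=\emptyset$.} If $\tau$ is trivial, we are in case (a). If $\tau$ is the spin representation, then $A(H)$ has eigenvalues $\pm a$ on the two $M$-types, where $a\in\bbC$ is arbitrary, and $Q$ is scalar. For both $M$-types we have
\[
\mu_\sigma(ia_\sigma)=\prod_{h=1}^k\bigl((k-h+\tfrac12)^2-a^2\bigr).
\]
By both halves of Theorem \ref{thm:crit}(3), Huygens' principle holds if and only if $a=\pm(k-h+\frac12)$ for some $h$. For $h=k$ these are the flat connections defined by the half spin representations of $\lag$. For $h<k$ we obtain case (c) with $s=\frac12$.

Finally, the branching rule shows that a $\lag$-module which is irreducible under $\lak$ has highest weight $(s,\dots,s,\pm s)$. A flat connection in (c) would therefore have $s=\frac12$ and $a=\pm\frac12$, whereas $|a|\ge\frac32$ in (c). This completes the proof for $r=1$.

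\subsection{Higher rank}
Let $r\ge3$. By \eqref{eq:table}, either $G=K_\bbC$, or $G=\SU^*(2m)$ with $m\ge4$.

\begin{lemma}\label{lem:types}
Let $\tau$ be non-trivial and satisfy Condition \ref{cond:mf}. Then $\tau$ extends to a representation $\psi$ of $\lag$, and $\Hom_K(\lap,\End(V))$ is spanned by $\psi|_\lap$.
\end{lemma}

\begin{proof}
We first show that the highest weight $\lambda$ of $\tau$ is a multiple of one fundamental weight, and that $\tau$ extends. For $G=K_\bbC$ the first claim is read off from the list of weight multiplicity free representations \cite[Thm.~4.6.3]{How}. We take for $\psi$ the holomorphic extension.

For $K=\Sp(m)$ suppose that $\lambda_2>0$. The restriction of $\lambda$ to $\Sp(m-1)$ contains every dominant $\lambda'$ with $\lambda_j\ge\lambda_j'\ge\lambda_{j+2}$, see \cite[Ch.~8]{GW}. Since $m\ge4$, iteration shows that the restriction to $\Sp(3)$ contains $(\lambda_1,\lambda_2,0)$. It suffices to show that this representation is not multiplicity free under $\Sp(1)^3$.

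If $\lambda_1>\lambda_2$, consider the $\mathrm{U}(3)$-module generated by the highest weight vector. Its weight vectors are highest weight vectors for $\Sp(1)^3$, and the weight $(\lambda_1-1,\lambda_2,1)$ has multiplicity two in it.

If $\lambda_1=\lambda_2$, then by the Cartan--Helgason theorem each of the three subgroups $\Sp(2)\times\Sp(1)$ containing $\Sp(1)^3$ has a non-zero fixed vector. These subgroups generate $\Sp(3)$, so the three vectors are not all proportional.

Hence $\lambda_2=0$. So $V$ is a symmetric power of $\bbC^{2m}$, which extends to $\SU^*(2m)$.

In both cases the zero weight space of $\lap_\bbC$ is $\laa_\bbC$. By the formula of Parthasarathy, Ranga Rao and Varadarajan \cite{PRV}, the dimension of $\Hom_K(\lap_\bbC\otimes V,V)$ is that of the space of $H\in\laa_\bbC$ killed by $e_\gamma^{\langle\lambda,\gamma^\vee\rangle+1}$ for all simple roots $\gamma$ of $K$. Here $e_\gamma$ is a root vector. There are $r$ short simple roots, and the conditions $e_\gamma H=0$ for them are linearly independent. At least $r-1$ of these conditions are imposed, so the dimension is at most one. Since $\psi|_\lap\ne0$, the result follows.
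\end{proof}

If $\tau$ is trivial, then $A=0$ and we are in case (a). Otherwise $A=c\,\psi|_\lap$ by Lemma \ref{lem:types}. By Lemmas \ref{lem:Q} and \ref{lem:minuscule}, $Q$ is scalar if and only if $c=\pm1$ or $\tau$ is minuscule. The curvature is $(c^2-1)\tau([Y,Y'])$, so $c=\pm1$ is case (a). In both cases Theorem \ref{thm:crit}(2) shows that $L$ is a Huygens operator when $Q=0$. This completes the proof of Theorem \ref{thm:mf}. \qed

\section{Examples}

\subsection{Spheres and Minkowski space}
In case (c) the operator $A(H)$ has real eigenvalues on mutually orthogonal subspaces. So all $A(Y)$ are Hermitian, and $B$ is real. On the dual sphere $A^\vee$ is skew-Hermitian, which means that the connection is unitary.

\begin{corollary}\label{cor:mink}
For each odd $n\ge5$ there are infinitely many irreducible homogeneous bundles over $S^n$ which carry a self-adjoint invariant Huygens operator with non-flat unitary connection. For $n=3$ there are none. Each of these operators gives a formally self-adjoint Huygens system on Minkowski space $\bbR^{1,n}$, with smooth coefficients and nowhere vanishing curvature.
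\end{corollary}

\begin{proof}
The first two statements follow from Theorem \ref{thm:mf} and duality. For the last one, embed $\bbR^{1,n}$ conformally as an open subset of $\bbR\times S^n$. Huygens' principle is conformally invariant \cite{Gun}, and the conformal transformation of a wave operator does not change its connection. The curvature on $S^n$ is invariant and non-zero, so it vanishes nowhere.
\end{proof}

\subsection{The case $s=\frac12$}
Let $\gamma$ be Clifford multiplication on the spin representation, with $\gamma(Y)^2=-|Y|^2$. Let $D=\sum_i\gamma(X_i)X_i$ be the Dirac operator of $\bbH^{2k+1}$. The calculations of Proposition \ref{prop:radon} and Lemma \ref{lem:Q} give $\calR D=\gamma(H)\del_H\calR$. So $(D-ia)^2$ is of the form \eqref{eq:L}, with $A=ia\gamma$ and $Q=0$. Its dual is $(D_S+a)^2$, where $D_S=iD$ is the Dirac operator of the sphere. We conclude that
\[
\del_t^2+(D_S+a)^2\quad\text{on }\bbR\times S^{2k+1}
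\]
satisfies Huygens' principle if and only if $a\in\{\pm\frac12,\pm\frac32,\dots,\pm(k-\frac12)\}$. The values $a=\pm\frac12$ give the flat connections whose parallel sections are the Killing spinors.

\subsection{The case $k=2$, $s=\frac32$}
The representation $\tau=(\frac32,\frac12)$ of $\Spin(5)$ has dimension $16$. Its $M$-types are $(\frac32,\pm\frac12)$, of dimension $6$, and $(\frac12,\pm\frac12)$, of dimension $2$. In case (c) the eigenvalues of $A(H)$ on them are $\pm\frac52$ and $\pm\frac32$ respectively. We find
\[
|\rho|^2=4,\qquad C_K=\tfrac{15}2,\qquad \sum_iA(X_i)^2=\tfrac{105}4,\qquad A(H)^2-C_M=\tfrac34 .
\]
Lemma \ref{lem:Q} gives $B=14$. So, with $\nabla$ the dual unitary connection, $\del_t^2+\nabla^*\nabla-14$ is a Huygens system of size $16$ on $\bbR\times S^5$.

\subsection{A continuous family}
Take $G=\mathrm{SL}(2m,\bbC)$ with $m\ge2$, and $V=\bigwedge^j\bbC^{2m}$ with $0<j<2m$. Case (b) gives a Huygens operator for every $c\in\bbC$. On the dual space $\SU(2m)$ these operators are self-adjoint for real $c$. The family passes through the two flat connections at $c=\pm1$ and through the canonical connection at $c=0$. For the symmetric powers $S^j\bbC^{2m}$ with $j\ge2$, only $c=\pm1$ gives a Huygens operator.

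\begin{thebibliography}{99}
\bibitem{BGP} C.~B\"ar, N.~Ginoux, F.~Pf\"affle, \emph{Wave Equations on Lorentzian Manifolds and Quantization}, EMS, 2007.
\bibitem{BV1} Yu.~Berest, A.P.~Veselov, \emph{Hadamard's problem and Coxeter groups: new examples of Huygens' equations}, Funct. Anal. Appl. \textbf{28} (1994).
\bibitem{BV2} Yu.~Berest, A.P.~Veselov, \emph{On the structure of singularities of integrable Schr\"odinger operators}, Lett. Math. Phys. \textbf{52} (2000).
\bibitem{Bra} T.~Branson, \emph{Spectra of self-gradients on spheres}, J. Lie Theory \textbf{9} (1999).
\bibitem{BO} T.~Branson, G.~\'Olafsson, \emph{Helmholtz operators and symmetric space duality}, Invent. Math. \textbf{129} (1997).
\bibitem{BOS1} T.~Branson, G.~\'Olafsson, H.~Schlichtkrull, \emph{A bundle valued Radon transform, with applications to invariant wave equations}, Quart. J. Math. Oxford \textbf{45} (1994).
\bibitem{BOS2} T.~Branson, G.~\'Olafsson, H.~Schlichtkrull, \emph{Huyghens' principle in Riemannian symmetric spaces}, Math. Ann. \textbf{301} (1995).
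\bibitem{CM} W.~Casselman, D.~Mili\v ci\'c, \emph{Asymptotic behavior of matrix coefficients of admissible representations}, Duke Math. J. \textbf{49} (1982).
\bibitem{CGV} O.A.~Chalykh, V.M.~Goncharenko, A.P.~Veselov, \emph{Multidimensional integrable Schr\"odinger operators with matrix potential}, J. Math. Phys. \textbf{40} (1999).
\bibitem{CV} O.A.~Chalykh, A.P.~Veselov, \emph{Integrability and Huygens' principle on symmetric spaces}, Comm. Math. Phys. \textbf{178} (1996).
\bibitem{Feg} H.D.~Fegan, \emph{Conformally invariant first order differential operators}, Quart. J. Math. Oxford \textbf{27} (1976).
\bibitem{GW} R.~Goodman, N.R.~Wallach, \emph{Symmetry, Representations, and Invariants}, Springer, 2009.
\bibitem{Gun} P.~G\"unther, \emph{Huygens' Principle and Hyperbolic Equations}, Academic Press, 1988.
\bibitem{Had} J.~Hadamard, \emph{Lectures on Cauchy's Problem in Linear Partial Differential Equations}, Yale Univ. Press, 1923.
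\bibitem{HC} Harish-Chandra, \emph{Harmonic analysis on real reductive groups III}, Ann. of Math. \textbf{104} (1976).
\bibitem{Hel1} S.~Helgason, \emph{Differential Geometry, Lie Groups, and Symmetric Spaces}, Academic Press, 1978.
\bibitem{Hel2} S.~Helgason, \emph{Huygens' principle for wave equations on symmetric spaces}, J. Funct. Anal. \textbf{107} (1992).
\bibitem{How} R.~Howe, \emph{Perspectives on invariant theory: Schur duality, multiplicity-free actions and beyond}, Israel Math. Conf. Proc. \textbf{8} (1995).
\bibitem{Kna} A.W.~Knapp, \emph{Representation Theory of Semisimple Groups}, Princeton Univ. Press, 1986.
\bibitem{LP} P.D.~Lax, R.S.~Phillips, \emph{An example of Huygens' principle}, Comm. Pure Appl. Math. \textbf{31} (1978).
\bibitem{OS} G.~\'Olafsson, H.~Schlichtkrull, \emph{Wave propagation on Riemannian symmetric spaces}, J. Funct. Anal. \textbf{107} (1992).
\bibitem{PRV} K.R.~Parthasarathy, R.~Ranga Rao, V.S.~Varadarajan, \emph{Representations of complex semi-simple Lie groups and Lie algebras}, Ann. of Math. \textbf{85} (1967).
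\bibitem{Ste} K.L.~Stellmacher, \emph{Ein Beispiel einer Huyghensschen Differentialgleichung}, Nachr. Akad. Wiss. G\"ottingen Math.-Phys. Kl. IIa (1953).
\end{thebibliography}

\end{document}
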